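\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{{\mathrm{Out}}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{Derangements of Prime Order and Degrees of Elusive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite transitive permutation group is elusive if it has no derangement of prime order. We show that the degrees of elusive groups have density zero, which answers a question of Cameron, Giudici, Jones, Kantor, Klin, Maru\v{s}i\v{c} and Nowitz. It follows that the polycirculant conjecture holds in almost all degrees. We also show that the number of these degrees up to $x$ is $x^{1-o(1)}$, even if only groups of odd order are allowed, and we construct an elusive group of squarefree degree.
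\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a transitive permutation group on a finite set of cardinality $n>1$. A derangement is an element of $G$ which moves every point. Jordan showed that derangements exist, and Fein, Kantor and Schacher \cite{FKS} used the classification of finite simple groups to show that some derangement has prime power order. They also observed that prime order cannot always be achieved. For example, $AGL(1,9)$ has no derangement of prime order on the $12$ lines of the affine plane over $\F_3$. Following \cite{CGJ}, we call $G$ \emph{elusive} if it has no derangement of prime order. See \cite{BG} and \cite{Ha} for surveys of derangements and their applications.

Much of the interest in elusive groups comes from graph theory. Maru\v{s}i\v{c} \cite{Ma} asked whether every finite vertex-transitive digraph has a nontrivial semiregular automorphism. Klin extended the question to $2$-closed groups, and the assertion that no $2$-closed group is elusive is known as the polycirculant conjecture. It was proved for squarefree degrees by Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz \cite{DMMN}.

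Let $E(x)$ be the number of integers $n\le x$ which occur as the degree of an elusive group. Cameron, Giudici, Jones, Kantor, Klin, Maru\v{s}i\v{c} and Nowitz \cite{CGJ} asked whether these integers have density zero, that is, whether $E(x)=o(x)$. Giudici \cite{Gi} classified the quasiprimitive elusive groups, and their degrees are powers of $12$. For arbitrary transitive groups, the basic result is the following.

\begin{theorem}\label{marusic}\cite{Ma}
A transitive group of degree $mp$, with $p$ prime and $m\le p$, contains a derangement of order $p$.
\end{theorem}

The degrees covered by this theorem have density $\log 2$. So the degrees of elusive groups have upper density at most $1-\log 2$, and we are not aware of a better bound in the literature.

In the other direction, families of elusive groups are constructed in \cite{FKS}, \cite{CGJ} and \cite{Gi2}. The first examples of odd degree were found only recently, by Chen, Lee, Mitrovi\'c, O'Brien and Xia \cite{CLMOX}. In all the examples known to us, each prime divisor of the degree is $2$, $5$ or a Mersenne prime. There are only $x^{o(1)}$ such integers up to $x$.

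Our main result answers the question in \cite{CGJ}, and shows that there is no saving of a power of $x$.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all sufficiently large $x$,
$$
x\exp\left(-C\sqrt{\log x\,\log\log x}\right)\le E(x)\le C\,\frac{x\log\log x}{\log x}.
$$
In particular, the degrees of elusive groups have density zero.
\end{theorem}

We prove more precise forms of both inequalities. The upper bound is the case $z=(\log x)^8$ of the next result.

\begin{theorem}\label{upper}
Let $x$ be sufficiently large and let $(\log x)^8\le z\le x$. For all but $O(x\log z/\log x)$ integers $n\le x$, every transitive group of degree $n$ contains a derangement of prime order greater than $z$.
\end{theorem}

So for any choice of $z=x^{o(1)}$, almost all degrees up to $x$ force a derangement of prime order greater than $z$. This is false for $z=x^{\epsilon}$ with $0<\epsilon<1$ fixed, since a positive proportion of the integers up to $x$ have no prime factor greater than $x^{\epsilon}$, and we can take a regular cyclic group.

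A derangement of prime order is semiregular. Thus we have:

\begin{cor}
For all but $O(x\log\log x/\log x)$ integers $n\le x$, the polycirculant conjecture holds in degree $n$, and every vertex-transitive graph or digraph on $n$ vertices has a semiregular automorphism of prime order.
\end{cor}

The lower bound in Theorem \ref{main} is part (1) of the following result.

\begin{theorem}\label{lower}
\begin{enumerate}
\item For $x$ sufficiently large, at least
$$x\exp\left(-C\sqrt{\log x\,\log\log x}\right)$$
integers $n\le x$ are degrees of elusive groups of odd order.
\item Every positive integer divides the degree of a solvable elusive group.
\item There is a metabelian elusive group of squarefree degree
$$2\cdot3\cdot5\cdot7\cdot13\cdot29\cdot41.$$
\end{enumerate}
\end{theorem}

Part (3) shows that the theorem of \cite{DMMN} does not extend from $2$-closed groups to all transitive groups.

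Let us describe the ideas of the proofs. One step resembles the treatment of Chevalley groups of bounded rank by Fulman and Guralnick \cite{FG}. They decide whether a typical element has a fixed point by working in a maximal torus containing it. If the point stabilizer has smaller rank than the group, then it meets each torus in a small subgroup, the Weyl group produces only boundedly many translates of this subgroup, and so its conjugates cover a negligible part of the group once the field is large.

A similar count occurs in imprimitive groups. The analogue of the torus is an elementary abelian $p$-group fixing each block of a block system. A point stabilizer meets it in a hyperplane, and the group permuting the blocks plays the part of the Weyl group. If there are fewer than $p$ blocks, the translates of the hyperplane cannot cover. (The same count underlies Theorem \ref{marusic}.) For a typical $n$, no prime factor exceeds $\sqrt n$ with probability $1-\log 2$, so the count cannot in general be made at the bottom of a chain of block systems. We make it instead at the highest place in the chain where a large prime occurs. A theorem of Saias \cite{Sa} shows that, for almost all $n$, the number of blocks at that place is small enough. We then have to lift an element of order $p$ from a quotient without increasing its order. For this we show that, for almost all $n$, the primitive groups which can occur further down are too restricted to give an obstruction.

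For the lower bound we reverse the count. We choose a ``Weyl group'' which is large compared with the field, so that the translates of a single hyperplane do cover. The mechanism goes back to the examples in \cite{FKS}, and nonsplit extensions were used to remove derangements of prime order in \cite{CLMOX}. The new point is to let two copies of a $2$-homogeneous group supply the coverings for each other.

The classification of finite simple groups is used only in \S\ref{primitive}, and Theorem \ref{lower} does not depend on it. We do not determine the order of magnitude of $E(x)$ between the two bounds in Theorem \ref{main}.

The paper is arranged as follows. In \S\ref{lifting} we prove the lifting lemma, and in \S\ref{tori} we give a criterion for the existence of a derangement of order $p$. In \S\ref{primitive} we count degrees of primitive groups, and in \S\ref{almostall} we prove Theorem \ref{upper}. In \S\ref{coverings} we give a general construction of elusive groups and the example of squarefree degree. The proof of Theorem \ref{lower} is completed in \S\ref{odd}. We write $f\ll g$ for $f=O(g)$, and all implied constants are absolute.

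\section{Lifting Elements of Prime Order}\label{lifting}

In this section, we give a condition on a normal subgroup which allows elements of order $p$ to be lifted from the quotient.

Let $p$ be a prime. Call a finite group \emph{$p$-admissible} if each of its composition factors $T$ of order divisible by $p$ is nonabelian and has $|\out(T)|$ prime to $p$.

\begin{lemma}\label{lift}
Let $K$ be a $p$-admissible normal subgroup of a finite group $G$. Then every element of order $p$ in $G/K$ is the image of an element of order $p$ in $G$.
\end{lemma}

\begin{proof}
We use induction on $|K|$, and may assume that $K\ne1$. Let $N\le K$ be a minimal normal subgroup of $G$. By induction, the given element lifts to an element $Ng$ of order $p$ in $G/N$. If $p$ does not divide $|N|$, then the $p$-part of $g$ has order $p$ and lies in $Ng$.

Otherwise $N$ is a direct product of isomorphic nonabelian simple groups, whose outer automorphism groups have order prime to $p$. It suffices to find $u\in N$ such that $(ug)^p$ centralizes $N$, for then $(ug)^p\in Z(N)=1$. The orbits of $\langle g\rangle$ on the simple factors have length $1$ or $p$, and we can choose the components of $u$ separately for each orbit.

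Suppose that $g$ normalizes a factor $T$. It induces an automorphism of $T$ whose $p$th power is inner, and which is therefore inner. So there is $u\in T$ such that $ug$ centralizes $T$.

Suppose that $g$ permutes $T_1,\ldots,T_p$ cyclically. If $u\in T_1$, then $u$ centralizes $T_2,\ldots,T_p$, and so $(ug)^p$ acts on $T_1$ in the same way as $ug^p$. Since $g^p\in N$, we can choose $u\in T_1$ to make this action trivial. As $(ug)^p$ commutes with $ug$, it then centralizes each of $T_1,\ldots,T_p$.
\end{proof}

\section{Tori in Imprimitive Groups}\label{tori}

In this section, we prove our criterion for a transitive group to contain a derangement of order $p$. We begin with a single block system. The group $P$ in the first half of the proof is the torus mentioned in the introduction.

\begin{lemma}\label{blocks}
Let $G$ be a transitive permutation group with a system of $m\ge1$ blocks of size $d$. Let $R$ be the group induced on a block by its stabilizer. Let $p\ge7$ be a prime with $m<p$ and $p\mid d$. Assume that either
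\begin{enumerate}
\item[(a)] the Sylow $p$-subgroups of $R$ have order $p$; or
\item[(b)] $R$ contains the alternating group $A_d$.
\end{enumerate}
Then $G$ contains a derangement of order $p$.
\end{lemma}

\begin{proof}
Let $L$ be the kernel of the action on the set of blocks. Since $m<p$, the index of $L$ in $G$ is prime to $p$. Hence, for each block $\Delta$, the induced group $L^{\Delta}$ is a normal subgroup of index prime to $p$ in the copy of $R$ acting on $\Delta$.

Assume (a), and let $P$ be a Sylow $p$-subgroup of $L$. Each $P^{\Delta}$ has order $p$, so $P$ is elementary abelian and the kernel of $P\rightarrow P^{\Delta}$ is a hyperplane. Since $R$ is transitive and $p\mid d$, the point stabilizers in $R$ have order prime to $p$. So an element of $P$ outside this hyperplane fixes no point of $\Delta$. The $m$ hyperplanes contain at most $m|P|/p<|P|$ elements in all, and any remaining element is a derangement of order $p$.

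Assume (b). Since $d\ge7$, each $L^{\Delta}$ is $A_d$ or $S_d$, and so the derived subgroup $L'$ is a subdirect product of $m$ copies of $A_d$. By Scott's lemma \cite[p.~328]{Sc}, $L'$ is a direct product of full diagonal subgroups, supported on the parts of some partition of the set of blocks. As $d\ge 7$, every automorphism of $A_d$ preserves cycle types. A product of $d/p$ disjoint $p$-cycles is even, so each diagonal subgroup contains an element with this cycle type on every block of its support. The product of these elements is a derangement of order $p$.
\end{proof}

Now let $G$ be a transitive permutation group of degree $n$ with point stabilizer $H$. Choose a chain
$$
G=H_0>H_1>\cdots>H_k=H
$$
in which each subgroup is maximal in the preceding one. Let $R_i$ be the primitive group induced by $H_{i-1}$ on the cosets of $H_i$, and let $d_i=|H_{i-1}:H_i|$ be its degree. We call $R_1,\ldots,R_k$ the \emph{components} of $G$ for this chain. Note that $n=d_1\cdots d_k$.

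\begin{theorem}\label{criterion}
Let $p\ge7$ be a prime. Suppose that there is an index $i$ such that
\begin{enumerate}
\item $d_1\cdots d_{i-1}<p$ and $p\mid d_i$;
\item $R_i$ has Sylow $p$-subgroups of order $p$ or contains $A_{d_i}$; and
\item $R_j$ is $p$-admissible for all $j>i$.
\end{enumerate}
Then $G$ contains a derangement of order $p$.
\end{theorem}

\begin{proof}
Let $X_j=G/H_j$ and let $K_j$ be the kernel of the action of $G$ on $X_j$, so that $K_k=1$. The group $K_{j-1}/K_j$ acts faithfully on $X_j$ and preserves each fiber of the map $X_j\rightarrow X_{j-1}$. On each fiber it induces a normal subgroup of a copy of $R_j$. So it is a subdirect product of such normal subgroups, and each of its composition factors is a composition factor of $R_j$. By (3), $K_i$ is $p$-admissible.

By (1), (2) and Lemma \ref{blocks}, $G/K_i$ contains an element of order $p$ with no fixed point on $X_i$. By Lemma \ref{lift}, it is the image of an element $g\in G$ of order $p$. Since $X_k$ maps onto $X_i$ as a $G$-set, $g$ has no fixed point on $X_k$.
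\end{proof}

\section{Degrees of Primitive Groups}\label{primitive}

In this section, we show that only three families of primitive groups are plentiful enough to matter. Call a primitive group $R$ of degree $d$ \emph{ordinary} if one of the following holds:
\begin{enumerate}
\item $R$ contains $A_d$;
\item $d$ is prime and $R\le AGL(1,d)$;
\item $d=q+1$ with $q\ge5$ prime, and $R$ is $PSL(2,q)$ or $PGL(2,q)$ acting on the projective line.
\end{enumerate}
Let $\mathcal R$ be the set of degrees of primitive groups which are not ordinary. The estimate for $\mathcal R$ below is a crude form of the analysis of Cameron, Neumann and Teague \cite{CNT}. We include a proof, since we need to keep track of the groups as well as their degrees. We first note a standard bound.

\begin{lemma}\label{divisors}
If $\log N\ll(\log x)^2$, then $N$ has at most $x^{3/5+o(1)}$ divisors up to $x$.
\end{lemma}

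\begin{proof}
Let $w\ll(\log x)^2$ be the number of primes $\ell$ dividing $N$. The number of divisors in question is at most
$$
\sum_{d\mid N}(x/d)^{3/5}\le x^{3/5}\prod_{\ell\mid N}(1-\ell^{-3/5})^{-1}\le x^{3/5}\exp\left(O(w^{2/5})\right),
$$
and $w^{2/5}\ll(\log x)^{4/5}$.
\end{proof}

\begin{prop}\label{rare}
The number of elements of $\mathcal R$ up to $x$ is $O(x^{3/4})$. Consequently,
$$
\sum_{d\in\mathcal R,\ d>z}\frac1d\ll z^{-1/4}.
$$
\end{prop}

\begin{proof}
The second statement follows from the first by partial summation. Let $R$ be a primitive group of degree $d\le x$ which is not ordinary.

Suppose that $R$ is not almost simple. By the O'Nan--Scott theorem \cite[Chapter 4]{DM}, $d$ is a proper power or the order of a nonabelian simple group. There are $O(x^{1/2})$ proper powers up to $x$. By the classification and the order formulas, there are $O(x^{1/3}\log x)$ nonabelian simple groups of order at most $x$.

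So let $R$ be almost simple with socle $T$ and point stabilizer $M$. Then $T$ is transitive and $d$ divides $|T|$. Any fixed finite list of groups $T$ contributes $O(1)$ degrees, so we may ignore sporadic groups and small cases.

Suppose that $T=A_k$. If $M$ is intransitive on $k$ points, then $d=\binom kj$ with $2\le j\le k/2$. Here $k\ll x^{1/2}$ and $j\ll\log x$, which gives $O(x^{1/2}\log x)$ degrees. Now let $M$ be transitive. The number of partitions of $k=ab$ points into $b$ parts of size $a$, with $a,b\ge2$, is at least $(b!)^{a-1}\ge2^{k/4}$. A primitive subgroup of $S_k$ not containing $A_k$ has index at least $\lfloor(k+1)/2\rfloor!$, by Bochert's theorem \cite[\S3.3]{DM}. In either case $k\ll\log x$. By Lemma \ref{divisors}, we obtain at most $x^{3/5+o(1)}$ degrees.

Suppose that $T$ is of Lie type over $\F_q$, and let $\rho$ be the rank of the corresponding algebraic group. Then $|T|\le q^{4\rho^2}$. The minimal degrees of permutation representations (see \cite[Table 4]{GMPS}) show that $q^{\rho}\ll d\le x$. In particular, $\log|T|\ll\rho\log x\ll(\log x)^2$.

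If $\rho\ge10$, there are $O(x^{1/10}\log x)$ possibilities for $T$. By Lemma \ref{divisors}, they give at most $x^{7/10+o(1)}$ degrees.

If $\rho\le9$, then $|T|\le x^{O(1)}$, so $|T|$ has $x^{o(1)}$ divisors. It therefore suffices to show that there are $O(x^{1/2})$ possibilities for $T$. This is clear if $\rho\ge2$, and also if $T=PSL(2,q)$ with $q$ a proper power. Finally, let $T=PSL(2,q)$ with $q$ prime. Then $R\le PGL(2,q)$, and $M$ is not a Borel subgroup because $R$ is not ordinary. By Dickson's classification of the subgroups of $PGL(2,q)$, we have $|M|\le\max(2q+2,60)$. Hence $q^2\ll d\le x$, as required.
\end{proof}

\section{Almost All Degrees}\label{almostall}

In this section, we prove Theorem \ref{upper}. We use the following theorem of Saias, which sharpens earlier work of Tenenbaum \cite{Te} on integers with dense divisors.

\begin{theorem}\label{saias}\cite{Sa}
Let $2\le z\le x$. The number of integers $n\le x$ whose prime factorization $n=p_1\cdots p_s$, with $p_1\le\cdots\le p_s$, satisfies
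$$
p_j\le z\,p_1\cdots p_{j-1}\qquad(1\le j\le s)
$$
is $O(x\log z/\log x)$.
\end{theorem}

Call an integer $n$ \emph{$z$-typical} if it satisfies the following conditions.
\begin{enumerate}
\item[(T1)] There is a prime $p_0\mid n$ with $p_0>zm_0$, where $m_0$ is the largest divisor of $n$ having only prime factors less than $p_0$.
\item[(T2)] There is no prime $p>z$ with $p^2\mid n$.
\item[(T3)] No divisor of $n$ greater than $z$ lies in $\mathcal R$.
\item[(T4)] There are no primes $p>z$ and $r\equiv1\pmod p$ with $pr\mid n$.
\end{enumerate}

\begin{lemma}\label{count}
Let $x$ be sufficiently large and $(\log x)^8\le z\le x$. Then all but $O(x\log z/\log x)$ integers $n\le x$ are $z$-typical.
\end{lemma}

\begin{proof}
In the notation of Theorem \ref{saias}, suppose that $p_j>zp_1\cdots p_{j-1}$ for some $j$. Then $p_1,\ldots,p_{j-1}$ are all less than $p_j$, and (T1) holds with $p_0=p_j$. So (T1) fails for $O(x\log z/\log x)$ integers.

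Condition (T2) fails for $O(x/z)$ integers. By Proposition \ref{rare}, (T3) fails for $O(xz^{-1/4})$ integers. Writing $r=kp+1$, we see that the number of integers for which (T4) fails is at most
$$
\sum_{p>z}\ \sum_{1\le k\le x}\frac{x}{kp^2}\ll\frac{x\log x}{z}.
$$
Each of the last three bounds is $O(x/(\log x)^2)$.
\end{proof}

\begin{prop}\label{typical}
If $z\ge7$ and $n$ is $z$-typical, then every transitive group of degree $n$ contains a derangement of prime order greater than $z$.
\end{prop}

\begin{proof}
Let $R_1,\ldots,R_k$ be components of the group, of degrees $d_1,\ldots,d_k$. Let $p_0$ and $m_0$ be as in (T1). Choose $i$ minimal such that $d_i$ has a prime divisor $p\ge p_0$. Then $p>z$. We check the three hypotheses of Theorem \ref{criterion}.

By the choice of $i$, the product $d_1\cdots d_{i-1}$ divides $m_0$, and so is less than $p$. This gives (1).

Since $d_i>z$, condition (T3) shows that $R_i$ is ordinary. Suppose that $R_i$ does not contain $A_{d_i}$. If $R_i\le AGL(1,d_i)$, then $d_i=p$ and the Sylow $p$-subgroups have order $p$. Otherwise $R_i$ is $PSL(2,q)$ or $PGL(2,q)$ with $d_i=q+1$. As $p$ is odd, a Sylow $p$-subgroup lies in a torus of $PGL(2,q)$ of order $q+1$, and it has order $p$ by (T2). This gives (2).

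Let $j>i$. If $R_j$ is not ordinary, then $d_j\le z<p$ by (T3), and so $|R_j|$ is prime to $p$. If $R_j\le AGL(1,r)$ with $r=d_j$ prime, then $pr$ divides $n$. So $r\ne p$ by (T2) and $p\nmid r-1$ by (T4), and again $|R_j|$ is prime to $p$. In the remaining cases, each composition factor of $R_j$ either has order at most $3$, or is an alternating group or $PSL(2,q)$ with $q$ prime. The outer automorphism groups of these nonabelian simple groups have order at most $4$. Thus $R_j$ is $p$-admissible in every case, which gives (3).
\end{proof}

Theorem \ref{upper} follows from Lemma \ref{count} and Proposition \ref{typical}.

\section{Hyperplane Coverings and Elusive Groups}\label{coverings}

We now turn to constructions. In this section, we show how modules covered by the translates of a hyperplane give rise to elusive groups, and we prove part (3) of Theorem \ref{lower}.

\begin{lemma}\label{construction}
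Let $D$ be a finite group, and let $D_0$ be a normal subgroup containing all the elements of prime order in $D$. Let $\Lambda$ be a nonempty finite set of primes not dividing $|D|$. For each $\ell\in\Lambda$, let $V_\ell$ be a finite $\F_\ell D$-module with a $D_0$-invariant hyperplane $W_\ell$, and let $\psi_\ell:D_0\rightarrow\F_\ell^*$ describe the action on $V_\ell/W_\ell$. Assume that
\begin{enumerate}
\item[(a)] each $V_\ell$ is the union of the $D$-translates of $W_\ell$; and
\item[(b)] the kernels of the $D$-conjugates of all the $\psi_\ell$ intersect trivially.
\end{enumerate}
Then there is an elusive group of degree $|D:D_0|\prod_{\ell\in\Lambda}\ell$. It is a semidirect product $V\rtimes D$, where $V$ is abelian and the prime divisors of $|V|$ are the members of $\Lambda$.
\end{lemma}

\begin{proof}
Factoring out the intersection of the translates of $W_\ell$ does not affect the hypotheses. So we may assume that $W_\ell$ contains no nonzero submodule. Set $V=\bigoplus V_\ell$, $W=\bigoplus W_\ell$, $G=V\rtimes D$ and $S=W\rtimes D_0$. The action of $G$ on $G/S$ has the stated degree.

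We show that this action is faithful. Let $N$ be its kernel. Then $N\cap V$ is a $D$-invariant subgroup of $W$. It is the sum of its intersections with the $V_\ell$, and so is trivial. Hence $N$ centralizes $V$. Let $wa\in N$ with $w\in W$ and $a\in D_0$. Then $a$ and all its $D$-conjugates centralize $V$, and so they lie in the kernel of every $\psi_\ell$. By (b), $a=1$. Thus $N\le V$, whence $N=1$.

Now let $g\in G$ have prime order $r$. If $g\in V$, then $g$ lies in a single $V_\ell$, and by (a) it is conjugate to an element of $W_\ell$. If $g\notin V$, then $r$ divides $|D|$ and does not divide $|V|$. By Sylow's theorem, $g$ is conjugate to an element of $D$, and this element lies in $D_0$. In both cases $g$ has a conjugate in $S$, and so fixes a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(3)]
Let $D$ be cyclic of order $16\cdot9\cdot25\cdot49$, and let $D_0$ be its subgroup of index $210$. Then $D_0$ contains all the elements of prime order. Take $\Lambda=\{13,29,41\}$, and attach to each $\ell\in\Lambda$ a prime $r$ and an integer $c$ as follows:
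$$
\begin{array}{c|c|c|c|c}
\ell&r&\ell+1&210/r&c\\ \hline
13&3&14&70&56\\
29&7&30&30&120\\
41&5&42&42&336
\end{array}
$$
In each row, $r$ divides $\ell-1$ and $\ell+1$ divides $210/r$. Also $c$ is the product of the $2$-part of $\ell^2-1$ and the odd number $(\ell+1)/2$. So the subgroup $Z$ of order $c$ in $\F_{\ell^2}^*$ maps onto $\F_{\ell^2}^*/\F_\ell^*$. In other words, $Z$ is transitive on the one dimensional $\F_\ell$-subspaces of $\F_{\ell^2}$.

Write $D=\langle g\rangle\times B$, where $g$ has order $r^2$. Since $c$ divides $|B|$, we can let $B$ act on $\F_{\ell^2}$ through a surjection $B\rightarrow Z$. Let $\zeta\in\F_\ell$ have order $r$, and let $g$ act on $Y=\F_\ell[\xi]/(\xi^r-\zeta)$ as multiplication by $\xi$. Set
$$
V_\ell=Y\otimes_{\F_\ell}\F_{\ell^2},\qquad W_\ell=\ker(\mu\otimes\tau),
$$
where $\mu$ and $\tau$ are nonzero $\F_\ell$-linear functionals on $Y$ and $\F_{\ell^2}$.

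The element $g^r$ acts as the scalar $\zeta$. The elements of $D_0\cap B$ are $(\ell+1)$st powers in $B$, so they act as scalars in $\F_\ell^*$. Hence $D_0$ acts by scalars and preserves $W_\ell$. Given $v\in V_\ell$, some element of $B$ moves $(\mu\otimes1)(v)\in\F_{\ell^2}$ into $\ker\tau$, and the same element moves $v$ into $W_\ell$. So (a) of Lemma \ref{construction} holds.

The elements of orders $3$, $7$ and $5$ in $D$ act as nontrivial scalars on $V_{13}$, $V_{29}$ and $V_{41}$ respectively. The involution acts as $-1$ on $V_{41}$, because $16$ divides $336$. So (b) holds as well. The resulting elusive group is metabelian of degree $210\cdot13\cdot29\cdot41$.
\end{proof}

\section{Elusive Groups of Odd Order}\label{odd}

In this section, we prove parts (1) and (2) of Theorem \ref{lower}. We first need a supply of pairs $(D,D_0)$ with a prescribed quotient. The next lemma is a finite form of classical results of Higman \cite{Hi} and Magnus \cite{Mag} on free abelianized extensions.

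\begin{lemma}\label{cover}
Let $H$ be a nontrivial finite group generated by two elements. There is a finite group $\Gamma$ with an abelian normal subgroup $A$ such that
\begin{enumerate}
\item $\Gamma/A\cong H$, and $|\Gamma|$ and $|H|$ have the same prime divisors;
\item every element of prime order in $\Gamma$ lies in $A$; and
\item there are homomorphisms $\chi_{r,1},\chi_{r,2}:A\rightarrow\Z/r\Z$, for the primes $r$ dividing $|H|$, such that the kernels of their $\Gamma$-conjugates intersect trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=F/N$ with $F$ free of rank two, and let $e$ be the product of the primes dividing $|H|$. Set $N_1=[N,N]N^e$, $\Gamma=F/N_1$ and $A=N/N_1$. Since $N$ is finitely generated, (1) holds.

For (2), suppose that $w\in F\setminus N$ and $w^r\in N_1$ for a prime $r$. Then $wN$ has order $r$, so $r\mid e$. The group $F_1=\langle w\rangle N$ is free. Hence the surjection $F_1\rightarrow\Z/r\Z$ with kernel $N$ lifts to a homomorphism $\theta:F_1\rightarrow\Z/r^2\Z$. Now $\theta(N)\le r\Z/r^2\Z$, so $\theta(N_1)=0$. But $\theta(w)$ is a unit, so $\theta(w^r)\ne0$. This is a contradiction.

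For (3), recall that $N$ is the fundamental group of the Cayley graph of $H$ on the two generators. So $A$ is the group of $1$-cycles of this graph with coefficients in $\Z/e\Z$, and conjugation by $\Gamma$ corresponds to translation by $H$. Let $\chi_{r,i}$ give the coefficient modulo $r$ of the edge leaving the identity with the $i$th label. Every edge is a translate of one of these two edges, and $e$ is squarefree, so (3) follows.
\end{proof}

Recall that a permutation group is $2$-homogeneous if it is transitive on unordered pairs of distinct points.

\begin{prop}\label{homogeneous}
Let $H$ be a $2$-homogeneous group of odd order and degree $t\ge3$, generated by two elements. Let $\Lambda$ be a set of odd primes which are less than $t$ and do not divide $|H|$. Assume that $\Lambda$ contains distinct primes
$$
\ell(r,i,j)\equiv1\pmod r,
$$
one for each prime $r$ dividing $|H|$ and each $i,j\in\{1,2\}$. Then there is an elusive group of odd order and degree $|H|^2\prod_{\ell\in\Lambda}\ell$. It is solvable if $H$ is.
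\end{prop}

\begin{proof}
Take $\Gamma$ and $A$ from Lemma \ref{cover}, and set $D=\Gamma\times\Gamma$ and $D_0=A\times A$. Then $D_0$ contains all the elements of prime order in $D$, and no member of $\Lambda$ divides $|D|$. Let $\Omega$ be the set of size $t$ on which $H$ acts, regarded as a $\Gamma$-set, and fix distinct points $\alpha,\beta\in\Omega$.

Let $\ell\in\Lambda$. If $\ell=\ell(r,i,j)$, let $\psi:A\rightarrow\F_\ell^*$ be the composite of $\chi_{r,i}$ with an embedding of $\Z/r\Z$ in $\F_\ell^*$. For any other $\ell\in\Lambda$, let $\psi$ be trivial and put $j=1$. Let $Y$ be the $\F_\ell\Gamma$-module induced from $\psi$. Projection onto the summand belonging to the identity coset gives a nonzero functional $\mu$ on $Y$ with $\mu(ay)=\psi(a)\mu(y)$ for $a\in A$ and $y\in Y$. Define a functional $\tau$ on the permutation module $\F_\ell^{\Omega}$ by $\tau(f)=f(\alpha)-f(\beta)$. Set
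$$
V_\ell=Y\otimes\F_\ell^{\Omega},\qquad W_\ell=\ker(\mu\otimes\tau),
$$
where the $j$th direct factor of $D$ acts on $Y$ and the other factor acts on $\F_\ell^{\Omega}$.

The hyperplane $W_\ell$ is $D_0$-invariant, and $(a_1,a_2)\in D_0$ acts on $V_\ell/W_\ell$ as $\psi(a_j)$. So Lemma \ref{cover}(3), applied to each factor of $D$, gives condition (b) of Lemma \ref{construction}.

Let $v\in V_\ell$ and $f=(\mu\otimes1)(v)\in\F_\ell^{\Omega}$. Since $t>\ell$, the function $f$ takes the same value at two distinct points. Since $H$ is $2$-homogeneous, some translate of $f$ lies in $\ker\tau$. The corresponding element of the factor of $D$ acting on $\F_\ell^{\Omega}$ moves $v$ into $W_\ell$. This gives condition (a), and the result follows from Lemma \ref{construction}.
\end{proof}

To apply this, we need $2$-homogeneous groups whose orders have only prime divisors much smaller than the degree. For $t=3^a$ with $a$ odd, let $H_t$ be the group of maps $y\mapsto c^2y+b$ on $\F_t$, where $c\in\F_t^*$ and $b\in\F_t$. It is solvable of odd order $t(t-1)/2$. Since $-1$ is not a square in $\F_t$, it is $2$-homogeneous, and it is generated by $y\mapsto y+1$ together with multiplication by a generator of the group of squares.

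We use Linnik's theorem in the following form (see \cite[Chapter 18]{IK}): there is a constant $L\ge1$ such that each reduced residue class modulo any $k\ge2$ contains a prime at most $k^L$. Fix an odd integer $K$ with $\varphi(K)/K\le1/(4L)$, where $\varphi$ is Euler's function.

\begin{lemma}\label{primes}
Let $a$ be a sufficiently large odd multiple of $K$, and let $t=3^a$. Then every prime divisor of $|H_t|$ is less than $t/2$. Moreover, there is a set $\Lambda_0$ of primes less than $t/2$ which satisfies the hypotheses of Proposition \ref{homogeneous} for $H_t$, and
$$
M:=|H_t|^2\prod_{\ell\in\Lambda_0}\ell\le t^{C_1},
$$
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $r$ be a prime dividing $|H_t|$. Either $r=3$, or $r$ divides the cyclotomic value $\Phi_b(3)$ for some $b\mid a$. Since
$$
\Phi_b(3)\le4^{\varphi(b)}\le4^{\varphi(a)}\le4^{a/(4L)},
$$
we have $r^L\le2^{a/2}$ for large $a$. In particular, $r<t/2$.

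Let $w$ be the number of primes dividing $|H_t|$. As $|H_t|<9^a$, we have $w\ll a/\log a$, and so $w\le a$ for large $a$. Hence we can choose a prime $u$ with $5a+1<u\le a^2$ which does not divide $|H_t|$. At least $4w$ of the nonzero residue classes modulo $u$ contain no prime divisor of $|H_t|$. Assign distinct classes of this kind to the $4w$ triples $(r,i,j)$.

By Linnik's theorem, there is a prime $\ell(r,i,j)\equiv1\pmod r$ in the assigned class modulo $u$, with
$$
\ell(r,i,j)\le(ru)^L\le2^{a/2}a^{2L}<t/2.
$$
These primes are distinct and odd, and none of them divides $|H_t|$. Let $\Lambda_0$ consist of them. Their product is at most $|H_t|^{4L}a^{8Lw}$, which is $t^{O(1)}$ because $w\log a\ll a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Let $x$ be large. Let $a$ be the least odd multiple of $K$ for which $t=3^a$ satisfies $\log t\ge\sqrt{\log x\,\log\log x}$. Then
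$$
\log t=\sqrt{\log x\,\log\log x}+O(1).
$$
Take $\Lambda_0$ and $M$ from Lemma \ref{primes}, and set $k=\lfloor\log(x/M)/\log t\rfloor$. For large $x$ we have $1\le k\le\log x/\log t$.

Let $Q$ be the number of primes between $t/2$ and $t$, so that $Q\ge t/(3\log t)\ge k$. None of these primes divides $M$. Adjoining any $k$ of them to $\Lambda_0$ and applying Proposition \ref{homogeneous}, we obtain an elusive group of odd order and degree at most $Mt^k\le x$. Different choices give different degrees. The number of choices is
$$
\binom Qk\ge\left(\frac Qk\right)^k\ge\frac{t^k}{(3\log x)^k}\ge\frac{x}{t^{C_1+1}}\exp\left(-\frac{\log x\,\log(3\log x)}{\log t}\right).
$$
By the choice of $t$, this is at least $x\exp(-C\sqrt{\log x\,\log\log x})$ for a suitable constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(2)]
Let $p$ be an odd prime, and apply Lemma \ref{primes} with $t>p$. If $p$ does not already divide $M$, adjoin it to $\Lambda_0$. By Proposition \ref{homogeneous}, $p$ divides the degree of a solvable elusive group. The same holds for $p=2$, by part (3).

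Finally, the direct product of two elusive groups is elusive in its action on the Cartesian product, as was observed in \cite{CGJ}. Indeed, each coordinate of an element of prime order is trivial or of prime order, and so has a fixed point. Taking products gives the result for every positive integer.
\end{proof}

This completes the proof of Theorem \ref{lower}, and hence of Theorem \ref{main}.

\end{document}
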